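# Systems of Hess-Appel'rot type without Prym varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragović and Gajić found a Lax pair for their higher-dimensional Hess-Appel'rot systems and integrated the four-dimensional one using a Prym variety and Mumford's relation. We prove these results by elementary means. In a rotating frame the four-dimensional linear problem is a tensor product of two $2\times2$ problems, each solved by the addition formulae for the Weierstrass functions. We also derive their description of three-dimensional systems of Hess-Appel'rot type from quasi-homogeneity alone.

**Contents**

1. Introduction. Starting from the Zhukovskii pendulum.
2. The $n$-dimensional systems and their Lax pair.
3. The decomposition $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$.
4. Integration of one factor.
5. Integration of the four-dimensional system. Isoholomorphicity.
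6. Back to dimension three.

References.

## 1. Introduction. Starting from the Zhukovskii pendulum

Soon after Kowalevski's memoir [13], Hess [11] and Appel'rot [1] found a heavy rigid body which has an invariant relation in place of a fourth integral. Zhukovskii [19] observed that its centre of mass moves as a spherical pendulum. Hermite [10] had already expressed the motion of that pendulum through the functions with which he solved the Lamé equation.

Dragović and Gajić gave a Lax pair for the classical system in [3] and generalized the system to all dimensions in [5]. The main result of [5] is a Lax representation (Theorems 1 and 2 there), together with the resulting integration in dimension four (Sections 5–9 there). The motion and the Baker-Akhiezer function are found explicitly up to two phases, which obey two first-order equations.

That integration, also presented in [6], rests on the theory of the Lagrange bitop [4]. One normalizes a singular spectral curve to a curve of genus five, computes the divisors of the eigenvectors, and identifies a Prym variety by the Mumford-Dalalyan theory. One then applies Mumford's relation on theta divisors and passes to a generalized Jacobian.

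Our proof needs none of these steps. The splitting $so(4)=so(3)\oplus so(3)$ is used in [5, §5] to reduce the equations of motion to quadratures. We apply it to the *linear problem*, and obtain
$$
L=L^+\otimes1+1\otimes L^-,\qquad \Psi=\Psi^+\otimes\Psi^-.
$$
The differential equation for each factor is a classical addition formula, and the eigenvector equation has to be checked at just one value of complex time. Apart from classical facts on the Weierstrass functions, we use only linear algebra and the existence and uniqueness theorem for differential equations. The answer comes in functions of genus one. The theorems on Prym varieties which [5] quotes from [4] are neither used nor reproved.

Several ingredients are known. The block argument of Section 2 is essentially the symmetric pair argument of Jovanović [12]; see also [7, 8]. Gavrilov and Zhivkov [9] found the Baker-Akhiezer function of a single Lagrange top from its analytic properties, and related the top to the nonlinear Schrödinger equation. Sigma-function formulae like those of Section 4 are familiar for equations of that kind [15, 16]. Tensor products and fibre products of spectral curves are used for $SO(4)$ Higgs bundles by Bradlow and Schaposnik [2]. Our contribution is the direct proof assembled from these ideas, and the argument of Section 6.

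The main result of [5] is proved below as Theorem 1 (Section 2) and Theorem 2 (Sections 3–5). Section 6 is independent of these. It gives a short proof of the closing theorem of [5], with the normalization that its statement requires.

## 2. The $n$-dimensional systems and their Lax pair

Write $n\times n$ matrices in blocks according to $\mathbb R^n=\mathbb R^2\oplus\mathbb R^{n-2}$. Let $\mathfrak h$ and $\mathfrak v$ be the block-diagonal and block-off-diagonal parts of $so(n)$, so that $[\mathfrak h,\mathfrak v]\subset\mathfrak v$. We consider Ratiu's equations [17] for $M,\Gamma\in so(n)$:
$$
\dot M=[M,\Omega]+[\Gamma,\chi],\qquad \dot\Gamma=[\Gamma,\Omega],\qquad \Omega=JM+MJ. \tag{1}
$$

**Definition 1.** We call (1) a *Hess-Appel'rot system* if $\chi$ lies in the centre of $\mathfrak h$ and
$$
J=\operatorname{diag}(J_1,J_1,J_3,\dots,J_3)+N,\qquad s:=J_1+J_3\ne0,
$$
where $N$ is real, symmetric and block-off-diagonal.

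This includes the systems of [5]. There the only nonzero entries of $N$ are $N_{13}=N_{31}=J_{13}$ and $N_{24}=N_{42}=J_{24}$. The matrix $\chi$ has the single independent entry $\chi_{12}$ if $n>4$, and the two entries $\chi_{12},\chi_{34}$ if $n=4$, where $\mathfrak h$ is commutative.

**Theorem 1.** *The relation $M\in\mathfrak v$, that is, $M_{12}=0$ and $M_{lp}=0$ for $l,p\ge3$, is invariant. Under this relation, (1) is equivalent to*
$$
\dot L=[L,A],\qquad L=\lambda^2\chi/s+\lambda M+\Gamma,\qquad A=\lambda\chi+\Omega .
$$

*Proof.* A product of two off-diagonal matrices is block-diagonal. Hence for $M\in\mathfrak v$
$$
\Omega=sM+\omega,\qquad \omega:=NM+MN\in\mathfrak h. \tag{2}
$$
Thus $[M,\Omega]=[M,\omega]\in\mathfrak v$. Also $[\Gamma,\chi]\in\mathfrak v$, since $\chi$ is central in $\mathfrak h$. So the vector field (1) is tangent to $\mathfrak v\times so(n)$.

In $[L,A]$ the coefficient of $\lambda^3$ is zero, and that of $\lambda^2$ is $[\chi,\Omega]/s+[M,\chi]=[\chi,\omega]/s=0$. The other two coefficients are the right sides of (1). ∎

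The term $\omega$ only rotates the frame. Along a solution with $M\in\mathfrak v$, define $G(t)\in SO(2)\times SO(n-2)$ by $\dot G=G\omega$, $G(0)=1$. Put
$$
M_0=GMG^{-1},\quad \Gamma_0=G\Gamma G^{-1},\quad L_0=GLG^{-1},\quad A_0=\lambda\chi+sM_0 .
$$

**Lemma 1.** *We have*
$$
\dot M_0=[\Gamma_0,\chi],\qquad \dot\Gamma_0=[\Gamma_0,sM_0],\qquad \dot L_0=[L_0,A_0]. \tag{3}
$$
*A vector function $\Psi$ satisfies*
$$
\dot\Psi=-A\Psi,\qquad L\Psi=\mu\Psi \tag{4}
$$
*if and only if $G\Psi$ satisfies the same equations with $A_0,L_0$.*

*Proof.* Use (2), the identity $G\chi G^{-1}=\chi$, and
$$
\tfrac{d}{dt}(GXG^{-1})=G(\dot X-[X,\omega])G^{-1},\qquad \tfrac{d}{dt}(G\Psi)=G(\dot\Psi+\omega\Psi). \qquad ∎
$$

The system (3) is the case $N=0$. For $n=4$ it is the Lagrange bitop on the level $M_{12}=M_{34}=0$.

A nonzero solution of (4), regarded as a function on the spectral curve $\det(L(\lambda)-\mu)=0$, is the *Baker-Akhiezer function*. Where $\mu$ is a simple eigenvalue, it is unique up to a factor independent of $t$. The normalization in [5] is obtained by dividing by the sum of its initial coordinates in the basis used there.

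## 3. The decomposition $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$

In Sections 3–5, $n=4$, the matrix $N$ is as in [5], and $M\in\mathfrak v$. For $X\in so(4)$ put
$$
X^\pm=-\tfrac12\big[(X_{34}\pm X_{12})\,\mathbf i+(X_{42}\pm X_{13})\,\mathbf j+(X_{23}\pm X_{14})\,\mathbf k\big], \tag{5}
$$
where
$$
\mathbf i=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
\mathbf j=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\mathbf k=\begin{pmatrix}0&i\\i&0\end{pmatrix}.
$$

**Lemma 2.** *There is an identification $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$ under which every $X\in so(4,\mathbb C)$ equals $X^+\otimes1+1\otimes X^-$. In particular, the maps $X\mapsto X^\pm$ preserve commutators.*

*Proof.* Identify $\mathbb C^4$ with the $2\times2$ matrices through the basis $1,\mathbf i,\mathbf j,\mathbf k$. Then $X$ acts by $x\mapsto X^+x-xX^-$. Indeed, the elementary skew matrices with $X_{12}=1$ and with $X_{34}=1$ act by $-\frac12(\mathbf ix+x\mathbf i)$ and $-\frac12(\mathbf ix-x\mathbf i)$. The other four cases follow by permuting $\mathbf i,\mathbf j,\mathbf k$ cyclically. Now identify $\xi\otimes\eta$ with $\xi\eta^T\mathbf j$, and use $-\mathbf jY=Y^T\mathbf j$ for traceless $Y$. ∎

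Let $\mu_\pm^2=-\det L^\pm(\lambda)$. By Lemma 2, the eigenvalues of $L$ are $\pm\mu_+\pm\mu_-$, with independent signs.

**Definition 2.** A solution is *nondegenerate* if each of the two polynomials $\det L^\pm(\lambda)$ has four distinct roots.

This covers the generic case treated in [5]. The spectral polynomial is written there as $\mu^4+P\mu^2+Q^2$, and $P^2/4-Q^2$ is taken to have eight distinct roots. In our notation $P^2/4-Q^2=4\mu_+^2\mu_-^2$.

Equations (3) now split into two independent systems, in which
$$
\chi^\pm=\frac{c_\pm}2\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad c_\pm=-i(\chi_{34}\pm\chi_{12}),\qquad
sM_0^\pm=:\begin{pmatrix}0&q_\pm\\ r_\pm&0\end{pmatrix}.
$$
Fix a nondegenerate solution, so that $c_\pm\neq0$. Fix also a sign, and omit it from the scalars. Put $k=c\lambda$ and $u=-2sc\,(\Gamma_0^\pm)_{11}$.

The first equation in (3) says that $\dot q=-sc\,(\Gamma_0^\pm)_{12}$ and $\dot r=sc\,(\Gamma_0^\pm)_{21}$. Therefore $\mathcal L:=2sc\,L_0^\pm$ and $\mathcal A:=A_0^\pm$ are
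$$
\mathcal L(k)=\begin{pmatrix}k^2-u&2(kq-\dot q)\\2(kr+\dot r)&u-k^2\end{pmatrix},\qquad
\mathcal A(k)=\begin{pmatrix}k/2&q\\r&-k/2\end{pmatrix}. \tag{6}
$$
The second equation in (3) becomes
$$
\ddot q=uq,\qquad \ddot r=ur,\qquad \dot u=2\,\tfrac d{dt}(qr). \tag{7}
$$
It has the integrals
$$
h=\tfrac13(u-2qr),\qquad w=q\dot r-\dot qr,\qquad v=u^2-4\dot q\dot r,
$$
and
$$
R(k):=-\det\mathcal L(k)=k^4-6hk^2+4wk+v .
$$
The classical invariants of this quartic are $g_2=3h^2+v$ and $g_3=h^3-hv-w^2$. Its discriminant $256(g_2^3-27g_3^2)$ is nonzero by Definition 2.

## 4. Integration of one factor

Let $\wp,\zeta,\sigma$ be the Weierstrass functions with invariants $g_2,g_3$, and let $\Lambda$ be their lattice. The pair $(\wp,\wp')$ maps $\mathbb C\setminus\Lambda$ onto the affine curve $Y^2=f(X)$, where $f(X)=4X^3-g_2X-g_3$.

Put $Z(x,y)=\zeta(x+y)-\zeta(x)-\zeta(y)$. We use the classical addition formulae (see [18, Ch. XX] and [14, Appendix A]):
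$$
Z(x,y)=\frac12\,\frac{\wp'(x)-\wp'(y)}{\wp(x)-\wp(y)},\qquad Z(x,y)^2=\wp(x)+\wp(y)+\wp(x+y), \tag{8}
$$
$$
\wp(x)-\wp(y)=-\frac{\sigma(x+y)\sigma(x-y)}{\sigma(x)^2\sigma(y)^2}, \tag{9}
$$
$$
\zeta(\tau)+\zeta(x)+\zeta(y)-\zeta(\tau+x+y)=\frac{\sigma(\tau+x)\sigma(\tau+y)\sigma(x+y)}{\sigma(\tau)\sigma(x)\sigma(y)\sigma(\tau+x+y)}. \tag{10}
$$

Hermite's function
$$
\Phi_x(\tau)=\frac{\sigma(\tau+x)}{\sigma(\tau)\sigma(x)}\,e^{-\zeta(x)\tau}
$$
satisfies $\dot\Phi_x=Z(\tau,x)\Phi_x$, because $\zeta=\sigma'/\sigma$. It also satisfies
$$
\Phi_x\Phi_{-x}=\wp(\tau)-\wp(x),\qquad
\Phi_x\Phi_y=-\frac d{d\tau}\Big(e^{Z(x,y)\tau}\,\Phi_{x+y}\Big). \tag{11}
$$
The first identity is (9). For the second, let $F$ be the function being differentiated. Then the two sides of (10) are $-\dot F/F$ and $\Phi_x\Phi_y/F$.

**Proposition 1.** a) *There are constants $t_0\in\mathbb C$, $a\notin\Lambda$ and $\rho\ne0$ such that, with $\tau=t-t_0$,*
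$$
q=\rho\,\Phi_a(\tau),\qquad r=\rho^{-1}\Phi_{-a}(\tau),\qquad u=2\wp(\tau)+\wp(a). \tag{12}
$$

b) *For $z\not\equiv0,-a \pmod\Lambda$, put*
$$
k=Z(z,a),\qquad \nu=\wp(z+a)-\wp(z),\qquad
\psi(t,z)=\begin{pmatrix}\rho\,e^{k\tau/2}\,\Phi_{z+a}(\tau)\\ e^{-k\tau/2}\,\Phi_z(\tau)\end{pmatrix}. \tag{13}
$$
*Then $\dot\psi=-\mathcal A(k)\psi$ and $\mathcal L(k)\psi=\nu\psi$. Every point of the affine curve $\nu^2=R(k)$ arises in this way.*

*Proof.* a) Let $p=qr+h$, so that $u=2p+h$. From (7) and the integrals,
$$
\dot p^2=w^2+4qr\,\dot q\dot r=w^2+(p-h)\big((2p+h)^2-v\big)=f(p),
$$
$$
\ddot p=2uqr+2\dot q\dot r=\tfrac12f'(p).
$$
Choose $t_0$ so that $p(t)$ and $\wp(t-t_0)$ have the same value and derivative at $t=0$. They solve the same second-order equation, so they coincide.

Since $f(h)=w^2$, we can choose $a$ with $\wp(a)=h$ and $\wp'(a)=w$. Then $qr=\wp(\tau)-\wp(a)$ is not identically zero, and by (8)
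$$
\frac{\dot q}q=\frac{\dot p-w}{2(p-h)}=Z(\tau,a).
$$
Hence $q=\rho\Phi_a$, and the first identity in (11) gives $r$.

b) The system $\dot\psi=-\mathcal A\psi$ can be written as
$$
\tfrac d{d\tau}\big(e^{k\tau/2}\psi_1\big)=-q\,e^{k\tau/2}\psi_2,\qquad
\tfrac d{d\tau}\big(e^{-k\tau/2}\psi_2\big)=-r\,e^{-k\tau/2}\psi_1 .
$$
These equations are the second identity in (11) for $(x,y)=(a,z)$ and for $(x,y)=(-a,z+a)$, since $Z(-a,z+a)=-k$.

All our functions are meromorphic in $\tau$, so $\dot{\mathcal L}=[\mathcal L,\mathcal A]$ holds for complex time. Consequently $(\mathcal L-\nu)\psi$ solves the same linear system as $\psi$. It is therefore enough to show that it vanishes at one regular point.

Take $\tau=-z$. There $\psi_2=0$, so only the first column of $\mathcal L$ matters. By (12) and (8), its entries at this point are
$$
k^2-2\wp(z)-\wp(a)=\nu,\qquad 2r\,\big(k+Z(-z,-a)\big)=0 .
$$
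Thus $\mathcal L\psi=\nu\psi$, and in particular $\nu^2=R(k)$.

Finally, $k$ is a nonconstant elliptic function of $z$ with poles at $0$ and $-a$, so it takes every finite value elsewhere. The substitution $z\mapsto-z-a$ preserves $k$ and changes the sign of $\nu$. ∎

## 5. Integration of the four-dimensional system. Isoholomorphicity

We restore the signs. Each factor has its own lattice and its own constants $t_0,a,\rho$.

**Theorem 2.** *Consider a nondegenerate solution of the four-dimensional Hess-Appel'rot system with $M_{12}=M_{34}=0$.*

a) *The matrix $L$, and hence $M$ and $\Gamma$, is given by (5), (6), (12) and*
$$
L^\pm(\lambda)=\frac1{2sc_\pm}\,G_\pm^{-1}\,\mathcal L_\pm(c_\pm\lambda)\,G_\pm,\qquad G_\pm=\operatorname{diag}(e^{i\theta_\pm},e^{-i\theta_\pm}).
$$

b) *The two real phases are determined by*
$$
\dot\theta_\pm=-\frac{J_{24}\pm J_{13}}{s}\,\operatorname{Im}\big(e^{-2i\theta_\mp}q_\mp(t)\big),\qquad \theta_\pm(0)=0. \tag{14}
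$$

c) *Every point of the affine spectral curve has the form*
$$
\lambda=\frac{k_+(z_+)}{c_+}=\frac{k_-(z_-)}{c_-},\qquad \mu=\frac{\nu_+(z_+)}{2sc_+}+\frac{\nu_-(z_-)}{2sc_-}.
$$
*The Baker-Akhiezer function at this point is*
$$
\Psi=G_+^{-1}\psi_+(t,z_+)\otimes G_-^{-1}\psi_-(t,z_-),
$$
*with $\psi_\pm$ given by (13). That of the Lagrange bitop (3) is $\psi_+\otimes\psi_-$.*

*Proof.* Since $\omega\in\mathfrak h$, we can define $\theta_\pm$ by $\omega^\pm=\dot\theta_\pm\mathbf i$ and $\theta_\pm(0)=0$. By Lemma 2, $G=G_+\otimes G_-$. Part a) now follows from $L=G^{-1}L_0G$ and Proposition 1a).

From (2) we have $\omega_{12}=J_{24}M_{14}-J_{13}M_{23}$ and $\omega_{34}=J_{13}M_{14}-J_{24}M_{23}$. So by (5),
$$
\dot\theta_\pm=-\tfrac12(\omega_{34}\pm\omega_{12})=\tfrac12(J_{24}\pm J_{13})(M_{23}\mp M_{14})=-(J_{24}\pm J_{13})\operatorname{Im}(M^\mp)_{12}.
$$
Since $(M^\mp)_{12}=e^{-2i\theta_\mp}q_\mp/s$, this proves b).

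The eigenvalues of $L$ are the sums of those of $L^+$ and $L^-$, and Proposition 1b) parametrizes the latter. By Lemma 2 and the product rule, $\psi_+\otimes\psi_-$ solves (4) with $A_0,L_0$. Lemma 1 then gives c). ∎

**Note.** 1) Each equation in (14) contains the other phase, in agreement with the angle equations of [5, §5]. The last display of [5, §9] shows the phases uncoupled, and should be replaced by the coupled form.

2) Equations (14) also hold for degenerate solutions, and the motion in a degenerate factor is elementary. If $c=0$, then $M_0^\pm$ is constant and $\Gamma_0^\pm$ solves a linear equation with constant coefficients. If $R$ has a multiple root, so does $f$, and the quadratures for $p$ and $q$ in Section 4 are elementary. When $p\equiv h$ we have $q=r=0$, because $r=-\bar q$.

The tensor product also explains the property for which [5] needs Mumford's relation. Order the basis as $e_1\otimes e_1,\ e_2\otimes e_2,\ e_1\otimes e_2,\ e_2\otimes e_1$. The positions $12,21,34,43$ are those in which both tensor indices change, so $L$ vanishes there.

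**Corollary (isoholomorphicity).** *Suppose that $\mu_+^2\mu_-^2$ has eight distinct roots, and let $g$ be the spectral projector of $L$. Then the differentials $g_{ij}\,d\lambda$ in these four positions are holomorphic on the normalized spectral curve at all times.*

*Proof.* For $\mu=\mu_++\mu_-$ we have
$$
g=\tfrac14\,(1+L^+/\mu_+)\otimes(1+L^-/\mu_-).
$$
The off-diagonal entries of $L^\pm$ have degree at most one in $\lambda$. So each of the four differentials is $\ell(\lambda)\,d\lambda/Y$, where $\deg\ell\le2$ and $Y=\mu_+\mu_-=\frac12(\mu^2-\mu_+^2-\mu_-^2)$. This is the pull-back of a holomorphic differential on the genus three curve $Y^2=\mu_+^2\mu_-^2$. ∎

## 6. Back to dimension three

Now $M,\Gamma\in\mathbb R^3$. Following [5, §12], we perturb the Lagrange top by a polynomial $b(M,\Gamma)$:
$$
H=H_0+\varepsilon\,b\,M_3,\qquad H_0=\tfrac12J_1(M_1^2+M_2^2)+\tfrac12J_3M_3^2+z_0\Gamma_3,\qquad \varepsilon J_1z_0\ne0 .
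$$
The equations of motion are
$$
\dot M=M\times\nabla_MH+\Gamma\times\nabla_\Gamma H,\qquad \dot\Gamma=\Gamma\times\nabla_MH. \tag{15}
$$
The classical Hess-Appel'rot systems are, in a suitable frame, those with $H=H_0+J_{13}M_1M_3$.

One of the axioms for a system of Hess-Appel'rot type in [5] is *quasi-homogeneity*. It requires positive integer weights $[x]$ of the six variables such that each $\dot x$ is homogeneous of weight $[x]+1$. Another, the *arithmetic axiom*, restricts the Kowalevski exponents. Theorem 5 of [5] concludes that $b=M_1+kM_3$ by analysing the characteristic polynomials of four Kowalevski matrices.

That conclusion has to be read up to a rotation of the frame and a rescaling of $\varepsilon$, because $b=M_2$ and $b=2M_1$ also give classical systems. The limiting case $b=kM_3$ has to be allowed as well. With this reading, the first axiom suffices for real systems.

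**Theorem 3.** *Let $b$ be a real or complex polynomial for which (15) is quasi-homogeneous. Then $b=\alpha M_1+\beta M_2+\gamma M_3$.*

*If $\alpha^2+\beta^2\ne0$, a rotation about the third axis and a rescaling of $\varepsilon$, both real when $b$ is real, bring $b$ to the form $M_1+kM_3$. In particular, every real system of Hess-Appel'rot type of this form is a classical Hess-Appel'rot system, with $J_{13}=0$ when $\alpha=\beta=0$.*

*Proof.* We first determine the weights. On $M_3=0$, with $B=\varepsilon b|_{M_3=0}$, equations (15) give
$$
\begin{aligned}
\dot M_1&=M_2B+z_0\Gamma_2, &\qquad \dot\Gamma_1&=\Gamma_2B-J_1\Gamma_3M_2,\\
\dot M_2&=-M_1B-z_0\Gamma_1, &\qquad \dot\Gamma_3&=J_1(\Gamma_1M_2-\Gamma_2M_1).
\end{aligned} \tag{16}
$$
No term containing $B$ can cancel one of the other monomials. Hence
$$
[\Gamma_2]=[M_1]+1,\qquad [\Gamma_1]=[M_2]+1,\qquad [\Gamma_3]+[M_2]=[\Gamma_1]+1,
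$$
$$
[\Gamma_1]+[M_2]=[\Gamma_2]+[M_1]=[\Gamma_3]+1 .
$$
So $[M_1]=[M_2]=1$ and every $[\Gamma_i]=2$.

The function $\langle M,\Gamma\rangle$ is an integral of (15). So is each of its homogeneous components, since differentiation raises weights by one. If $[M_3]\ne1$, then $M_3\Gamma_3$ is such a component, and $M_3\dot\Gamma_3=-\Gamma_3\dot M_3$. Then $\Gamma_3$ divides $\dot\Gamma_3$, contrary to (16). Thus $[M_3]=1$.

With these weights, the vector field generated by the component $H_d$ of weight $d$ raises weights by $d-1$. For $d\ne2$ this field must vanish, and so
$$
M\times\nabla_MH_d+\Gamma\times\nabla_\Gamma H_d=0 .
$$
This says that $H_d$ is invariant under simultaneous rotations of $M$ and $\Gamma$. But $H_d$ vanishes on $M_3=0$, because $H_0$ has weight two. Every real $M$ can be rotated into that plane, so $H_d=0$.

Therefore $b$ has weight one, that is, it is a linear form in $M$. Rotations about the third axis preserve $H_0$ and the form of (15). If $\alpha^2+\beta^2\neq0$, one of them takes $\alpha M_1+\beta M_2$ to $\sqrt{\alpha^2+\beta^2}\,M_1$. The term $\gamma M_3$ only changes $J_3$. ∎

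The polynomial $-3M_1+iM_2$, rejected in the last example of [5], is thus a complex rotation of $\sqrt8\,M_1$ and has the same Kowalevski exponents. The next example, which is not needed for the proofs, shows that the exponents do not exclude the complex case $\alpha^2+\beta^2=0$ either.

**Example.** Let $J_1=z_0=1$ and $b=M_1+iM_2$. Put
$$
x=M_1+iM_2,\quad y=M_1-iM_2,\quad \xi=\Gamma_2-i\Gamma_1,\quad \eta=\Gamma_2+i\Gamma_1,\quad W=i\varepsilon x .
$$
Then $\dot M_3=WM_3$, and on $M_3=0$
$$
\dot x=\xi-Wx,\quad \dot\xi=\Gamma_3x-W\xi,\quad \dot y=\eta+Wy,\quad \dot\eta=\Gamma_3y+W\eta,\quad \dot\Gamma_3=-\tfrac12(\eta x+\xi y).
$$
Write the full system as $\dot X=F(X)$, and let $D$ be the diagonal matrix of weights. The arithmetic axiom concerns the eigenvalues of $F'(X)+D$ at the nonzero points with $M_3=0$ and $F(X)=-DX$. At such a point $\xi=(W-1)x$, $\eta=-(W+1)y$, $\Gamma_3=-xy/2$, and
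$$
x\big((W-1)(W-2)-\Gamma_3\big)=y\big((W+1)(W+2)-\Gamma_3\big)=0 .
$$
If $xy\ne0$, then $W=0$, which contradicts $x\neq0$. If $x=0$, the point is zero. Hence $y=\eta=\Gamma_3=0$ and $W\in\{1,2\}$.

In the order $M_3,\eta,y,\Gamma_3,(x,\xi)$, the matrix $F'(X)+D$ is block triangular, with diagonal blocks
$$
1+W,\quad 2+W,\quad 1+W,\quad 2,\quad \begin{pmatrix}1-2W&1\\W(1-W)&2-W\end{pmatrix}.
$$
The exponents are $(-1,1,2,2,2,3)$ and $(-2,-1,2,3,3,4)$. These are exactly the two lists given in [5, §11] for the classical system.
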